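\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hs}{\mathcal H}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Kodaira dimension of almost complex manifolds]
{On the Kodaira dimension of compact almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact almost complex manifold, Chen and Zhang defined one Kodaira dimension by the growth of the plurigenera and another by the pluricanonical maps, and asked whether the two agree. We prove that they do, in every dimension and for every pseudoholomorphic line bundle. We also prove that the plurigenera are birational invariants. In dimension 4, the canonical ring is finitely generated, and Kodaira dimension one forces an elliptic fibration. The analogues of these two facts fail in higher dimensions, even for structures tamed by a symplectic form.
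\end{abstract}

\maketitle

\section{Introduction}

On a compact almost complex manifold $(X,J)$, the canonical bundle $K$ has a natural $\db$-operator, whether or not $J$ is integrable. Chen and Zhang \cite{CZ1}, \cite{CZ2} used it to define plurigenera and to extend the Kodaira dimension to this setting. For any pseudoholomorphic line bundle $L$ they introduced two invariants. The first, $\kappa^J(L)$, is the growth rate of the number of sections of $L^m$. The second, $\kappa_J(L)$, is the largest dimension of the image of $X$ under the maps to projective space given by these sections. On a complex manifold the two are equal, by a theorem of Iitaka (see \cite{Ue}). Chen and Zhang asked whether this remains true for almost complex manifolds \cite[Section 2.3]{CZ2}. They pointed out that $\kappa^J$ was not even known to be an integer, and that the question was open already in dimension 4. In this paper we answer it, and we study the ring formed by the sections.

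Our method has a parallel in the work of Draghici, Li and Zhang on $J$-anti-invariant cohomology \cite[Section 3]{DLZ}. They bound the dimension of a space of closed anti-invariant forms in two moves. On an open set where two such forms are pointwise dependent, their ratio solves a first order equation which leaves it little freedom. Unique continuation then makes this local information global. After a deformation of $J$ on a small open set, the same two moves decide which forms survive. Our argument treats all the powers of $L$ at once.

\vspace{0.2cm}

For this we need a form of unique continuation which is linear in $m$. It is proved in section 2 (Proposition \ref{order}) by means of a Gauduchon metric, another tool of \cite{DLZ}. In section 3 we combine it with the counting argument which Siegel \cite{Si} used on complex manifolds. The main result is:

\begin{theorem}\label{main}
Let $(X,J)$ be a compact connected almost complex manifold of real dimension $2n$, and let $L$ be a pseudoholomorphic line bundle on $X$. Then
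\[ \kappa^J(L)=\kappa_J(L). \]
If this common value $\kappa$ is not $-\infty$, then the following hold.

(i) $\kappa$ is an integer, and $0\le\kappa\le n-\max_{x}\dim_{\C}{\rm Im}(N_J)_x$, where $N_J$ is the Nijenhuis tensor.

(ii) Let $e$ be the greatest common divisor of the $m\geq 1$ with $H^0(L^m)\neq0$. Then $\dim H^0(L^m)/m^{\kappa}$ has a finite positive limit as $m\to\infty$ through the multiples of $e$.

(iii) The quotients $s/s'$, with $s,s'\in H^0(L^m)$, $s'\ne0$ and $m\geq1$, form a finitely generated field of transcendence degree $\kappa$ over $\C$.
\end{theorem}

\noindent The structure $J$ is only assumed to be smooth. It need not be real analytic or tamed.

\vspace{0.2cm}

Section 4 contains an extension lemma for sections and two applications. The plurigenera are preserved by pseudoholomorphic maps of degree one (Theorem \ref{birational}); this was known in dimension 4 \cite[Theorem 5.3]{CZ1}. The section ring of $L$ is finitely generated whenever $\kappa\le1$ (Theorem \ref{fg}).

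\vspace{0.2cm}

In section 5 we turn to 4-manifolds. We show that the canonical ring is always finitely generated, and that a 4-manifold of Kodaira dimension one is fibred by elliptic curves (Theorem \ref{four}). Chen and Zhang obtained such a fibration under the additional assumption that a pluricanonical system has no base points \cite[Theorem 1.4]{CZ2}.

\vspace{0.2cm}

Finally, in section 6 we deform projective manifolds on a small open set. We find that the section ring of any effective divisor on a projective manifold is the canonical ring of a tamed almost complex structure (Theorem \ref{realize}). Hence the pluricanonical maps can have fibres of general type in dimension 6, and finite generation fails in all even dimensions from 8 on.

\section{Definitions and preliminary results}

Throughout, $(X,J)$ is a compact connected almost complex manifold of real dimension $2n$. A complex function $f$ is {\it pseudoholomorphic} if $df$ has type $(1,0)$. In that case $df$ kills the $(0,1)$ vector fields and their brackets. Therefore it kills the complex subspace ${\rm Im}(N_J)_x\subset T_xX$ spanned by the values of the Nijenhuis tensor.

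A {\it pseudoholomorphic vector bundle} is a complex vector bundle $E$ with an operator $\db:\Gamma(E)\to\Gamma(\Lambda^{0,1}\otimes E)$ satisfying the Leibniz rule. We write $H^0(E)$ for the kernel of $\db$. Such structures pass to duals, tensor products and pull-backs by pseudoholomorphic maps. Over a Riemann surface they are holomorphic bundles. On $\Lambda^{1,0}$ and on $K=\Lambda^{n,0}$, the operator $\db$ is the $(1,1)$, respectively $(n,1)$, component of $d$.

For a pseudoholomorphic line bundle $L$, put
\[ R_m=H^0(L^m),\qquad R(L)=\bigoplus_{m\ge0}R_m .\]
A basis of $R_m$ defines a pseudoholomorphic map $\Phi_m$ to a projective space, away from the common zeros. The dimension of its image is the largest complex rank of $d\Phi_m$. The following definitions are from \cite{CZ1}, \cite{CZ2}.

\begin{definition}
If $R_m=0$ for all $m\geq1$, then $\kappa^J(L)=\kappa_J(L)=-\infty$. Otherwise
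\[ \kappa^J(L)=\limsup_{m\to\infty}\frac{\log\dim R_m}{\log m},\qquad
\kappa_J(L)=\max_{m}\ \max_{x}\ {\rm rank}_{\C}\,(d\Phi_m)_x .\]
For $L=K$ these are the two Kodaira dimensions, $\dim R_m$ is the $m$-th plurigenus, and $R(K)$ is the canonical ring.
\end{definition}

For $s\in H^0(L)$, we denote by $Z(s)$ the zero set and by $\ord_xs$ the order of vanishing at $x$. In a local frame $s$ is a function with $\db s=O(|s|)$. Comparing the terms of lowest order, we see that the leading term of the Taylor series of $s$ at $x$ is a holomorphic polynomial on $(T_xX,J_x)$.

For a real function $f$, let $d^cf=-df\circ J$. In local coordinates,
\begin{equation}\label{levi}
dd^cf(\xi,J\xi)=D^2f(\xi,\xi)+D^2f(J\xi,J\xi)+O(|df|\,|\xi|^2).
\end{equation}
In particular, $dd^cf(\xi,J\xi)\le0$ at a local maximum of $f$.

A Hermitian metric on $L$ determines a Hermitian connection $\nabla$ with $\nabla^{0,1}=\db$. Let $\Theta_L$ be $i$ times its curvature. If $s\in H^0(L)$, then off $Z(s)$ we have $\nabla s=a\otimes s$, with $a$ of type $(1,0)$. So $d\log|s|={\rm Re}\,a$ and $d^c\log|s|={\rm Im}\,a$, which gives
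\begin{equation}\label{PL}
dd^c\log|s|=-\Theta_L\qquad\mbox{on } X\setminus Z(s).
\end{equation}

Fix a $J$-compatible metric with co-closed Lee form, that is, a {\it Gauduchon metric}. It exists without any integrability assumption \cite{Ga}. Define
\[ \Delta^cf=\sum_{j=1}^n dd^cf(e_j,Je_j), \]
where $e_1,\dots,e_n$ is a unitary frame. This is an elliptic operator of index zero, and its kernel consists of the constants, by the maximum principle. The Gauduchon condition says that $\int_X\Delta^cf=0$ for all $f$. Hence every smooth function of mean zero is in the image of $\Delta^c$.

Let $\|\Theta_L\|$ be the supremum of $|\Theta_L(\xi,J\xi)|$ over unit vectors. The next estimate is the basis of the paper.

\begin{prop}\label{order}
There is a constant $C_X$ such that
\[ \ord_ps\le C_X\|\Theta_L\| \]
for every Hermitian pseudoholomorphic line bundle $L$, every non-zero $s\in H^0(L)$ and every $p\in X$.
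\end{prop}

\begin{proof}
Around each $p$, choose coordinates $z\in\C^n$ centred at $p$ in which $J_p$ is standard, with bounds independent of $p$. Put $\rho=|z|$ and $\xi=z/\rho$, and consider
\[ \varphi=\log\rho-A\rho,\qquad 0<\rho\le 1/A .\]
This is Chirka's function $\log\rho+A\rho$ (see \cite{IR}) with the sign of $A$ reversed. As a function of $\rho$ it satisfies $\varphi''+\varphi'/\rho=-A/\rho$, $0\le\varphi'\le1/\rho$ and $|\varphi''|=\rho^{-2}$. Since $J\xi=i\xi+O(\rho)$, formula \eqref{levi} gives
\[ dd^c\varphi(\xi,J\xi)\le (C_0-A)/\rho, \]
with $C_0\ge0$ independent of $A$ and $p$. Fix $A=C_0+1$, and fix $r\le1/A$ so that the balls $\{\rho\le r\}$ lie in the charts. On these balls $dd^c\varphi(\xi,J\xi)\le-1$. Moreover $\varphi$ increases with $\rho$, and $\varphi(r)-\varphi(r/2)\geq\log2-\frac12>\frac1{10}$.

Choose finitely many open balls $B_i\subset X$ so that each set $\{\rho<r/2\}$ contains one of them. For each $i$ there is a smooth $h_i$ with $\Delta^ch_i=-1$ outside $B_i$. Let $\tau>\|\Theta_L\|$. By \eqref{PL}, $\Delta^c(\log|s|-n\tau h_i)>0$ outside $B_i\cup Z(s)$. So the maximum of $\log|s|-n\tau h_i$ is attained in $B_i$. It follows that
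\begin{equation}\label{global}
\sup_X\log|s|\le\sup_{\rho\le r/2}\log|s|+C_1\tau ,
\end{equation}
with $C_1$ independent of $p$, $L$ and $s$. In particular, $s$ does not vanish identically on $\{\rho\le r/2\}$.

Let $C_2$ bound the squared length of $\xi$, and suppose that $C_2\tau<\nu<\ord_ps$ for a real number $\nu$. The function $u=\log|s|-\nu\varphi$ tends to $-\infty$ at $p$, and $dd^cu(\xi,J\xi)\ge\nu-C_2\tau>0$ off $Z(s)$. Hence its maximum over $\{\rho\le r\}$ is attained on the boundary, and
\[ \sup_{\rho\le r/2}\log|s|\le\sup_X\log|s|-\nu/10 .\]
Together with \eqref{global}, this gives $\nu\le10C_1\tau$. So $\ord_ps\le\max(C_2,10C_1)\,\tau$ for every $\tau>\|\Theta_L\|$.
\end{proof}

\begin{cor}\label{linear}
For each $L$ there is a constant $C$ such that $\ord_ps\le Cm$ for all $p\in X$ and all non-zero $s\in R_m$. The zero set of a non-zero section is nowhere dense, and $R(L)$ is an integral domain.
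\end{cor}

\section{Computation of the Iitaka dimension}

\subsection{Growth of the spaces of sections}
The local step of the argument is the following.

\begin{lemma}\label{factor}
Let $f_1,\dots,f_k,h$ be pseudoholomorphic functions near $p$. Assume that the $df_j$ are independent at $p$, and that $dh\wedge df_1\wedge\dots\wedge df_k=0$ near $p$. Put $f=(f_1,\dots,f_k)$. Then $h=H\circ f$ near $p$, for a unique holomorphic germ $H$ at $f(p)$, and $\ord_ph=\ord_{f(p)}H$.
\end{lemma}

\begin{proof}
The differential of $f$ is complex linear and onto, so $f$ is a submersion. Since $dh$ vanishes on $\ker df$, we have $h=H\circ f$ with $H$ smooth, and the two orders agree. As $dH\circ df$ is complex linear, so is $dH$.
\end{proof}

Assume that $R_m\neq0$ for some $m\ge1$. For a non-empty open set $U\subset X$, let $k(U)$ be the largest rank attained by any of the $d\Phi_m$ on $U$. Thus $k(X)=\kappa_J(L)$.

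\begin{prop}\label{growth}
For every $U$, the ratio $\dim R_m/m^{k(U)}$ has a finite positive limit as $m\to\infty$ through the multiples of $e$. In particular, $k(U)=\kappa^J(L)$.
\end{prop}

\begin{proof}
Let $k=k(U)$. Choose $m_0\geq 1$, $p\in U$ and $s_0,\dots,s_k\in R_{m_0}$ so that $s_0(p)\ne0$ and the functions $f_j=s_j/s_0$ have independent differentials at $p$. Subtracting multiples of $s_0$, we may assume $f_j(p)=0$. Near $p$, write $s_0=\sigma^{m_0}$, where $\sigma$ is a local pseudoholomorphic frame of $L$.

Let $s\in R_m$ be non-zero, $m\ge1$, and put $h=s/\sigma^m$. The functions
\[ h^{m_0}=s^{m_0}/s_0^m,\qquad f_j=s_js_0^{m-1}/s_0^m \]
are quotients of elements of $R_{mm_0}$ with a common denominator. Since $k$ is maximal, $d(h^{m_0})\wedge df_1\wedge\dots\wedge df_k=0$ near $p$. The set where $h\ne0$ is dense, so the same equation holds for $h$. By Lemma \ref{factor}, $h=H_s\circ f$ for a convergent power series $H_s$ in $k$ variables $y_1,\dots,y_k$. The map $s\mapsto H_s$ is multiplicative, and it is linear on each $R_m$. By Corollary \ref{linear},
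\begin{equation}\label{ordH}
\ord_0H_s\le Cm .
\end{equation}

Order the monomials first by total degree and then lexicographically. Let $v(s)\in\mathbb Z_{\geq0}^k$ be the exponent of the smallest monomial in $H_s$. Then $v(ss')=v(s)+v(s')$, and $v$ takes exactly $\dim R_m$ values on $R_m\setminus\{0\}$. Consider the semigroup
\[ \Gamma=\{(m,v(s))\;|\;0\ne s\in R_m\}\subset\mathbb Z^{1+k}. \]
By \eqref{ordH}, it lies in the cone $|v|\le Cm$. It spans $\mathbb R^{1+k}$, because $H_{s_0}=1$ and $H_{s_j}=y_j$. These two facts give
\[ \dim R_m\le\binom{\lfloor Cm\rfloor+k}{k},\qquad \dim R_{lm_0}\ge\binom{l+k}{k}, \]
and so $\kappa^J(L)=k$.

For the limit we use a theorem of Kaveh and Khovanskii \cite[Corollary 1.16]{KK}. Suppose a semigroup in $\mathbb Z^{1+k}$ spans $\mathbb R^{1+k}$ and lies in such a cone. Then the number of its points with first coordinate $m$ is asymptotic to a positive constant times $m^k$, as $m\to\infty$ in the group generated by the first coordinates. This applies to $\Gamma$.
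\end{proof}

\subsection{Meromorphic functions}
Let $\mathcal M(X,J)$ be the set of quotients $s/s'$, where $s$ and $s'\neq0$ are sections of the same pseudoholomorphic line bundle, and the bundle is allowed to vary. We regard these as functions on dense open sets. They form a field. The next result extends the theorem of Siegel, Thimm and Remmert, and its proof follows \cite{Si}.

\begin{prop}\label{field}
Let $\mathcal K\subset\mathcal M(X,J)$ be a subfield containing $\C$. Let $k\le n$ be the largest number of elements of $\mathcal K$ whose differentials are independent at some point. Then $\mathcal K$ is finitely generated, of transcendence degree $k$.
\end{prop}

\begin{proof}
Choose such elements and write them as $f_j=s_j/s_0$, with all $s_j$ in one space $H^0(L)$. They are algebraically independent, since $f=(f_1,\dots,f_k)$ is somewhere a submersion. Fix $a\ge\max(1,C_X\|\Theta_L\|)$ and an integer $\delta>a^k$.

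Let $g=t_1/t_0\in\mathcal K$, with $t_i\in H^0(L')$, and put $a'=C_X\|\Theta_{L'}\|$. Take a point $p$ at which $s_0t_0\ne0$ and the $df_j$ are independent. By Lemma \ref{factor}, $g$ is a holomorphic function of $f$ near $p$. The polynomials $P(y,w)$ of degree at most $N$ in $y\in\C^k$ and less than $\delta$ in $w\in\C$ form a space of dimension $\delta\binom{N+k}{k}$. Each of them gives a section
\[ s_0^N\,t_0^{\delta}\,P(f,g)\in H^0(L^N\otimes L'^{\,\delta}). \]
It takes $\binom{\lfloor aN+a'\delta\rfloor+k}{k}$ linear conditions on $P$ to make the order of this section at $p$ larger than $aN+a'\delta$. Since $\delta>a^k$, these conditions have a non-zero solution for large $N$. By Proposition \ref{order}, $P(f,g)=0$.

So every element of $\mathcal K$ has degree less than $\delta$ over $\C(f_1,\dots,f_k)$. By the primitive element theorem, $\mathcal K$ is a finite extension of this field.
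\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may assume that $R_m\ne0$ for some $m\geq1$. Proposition \ref{growth} with $U=X$ gives $\kappa^J(L)=\kappa_J(L)$ and (ii).

Now let $U$ be the open set on which $\dim{\rm Im}(N_J)$ is maximal. Each $d\Phi_m$ kills ${\rm Im}(N_J)$, and $k(U)=\kappa$ by Proposition \ref{growth}. This proves (i).

Finitely many elements of the field in (iii) can be written over a common denominator in some $R_m$. So the number $k$ of Proposition \ref{field} equals $\kappa_J(L)$ for this field, and (iii) follows. $\Box$

\begin{remark}{\rm
From now on we write $\kappa(L)$ for the common value, and $\kappa(X,J)=\kappa(K)$. By (i), if $\limsup \dim R_m/m^{n-1}=\infty$ for a single line bundle, then $J$ is integrable. Chen and Zhang had drawn this conclusion from the hypothesis $\kappa_J(L)=n$ \cite[Theorem 1.3]{CZ2}.}
\end{remark}

\section{Removable singularities and applications}

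\subsection{Zero sets and extension of sections}
We write $\Hs^d$ for the $d$-dimensional Hausdorff measure and $\D$ for the unit disc.

\begin{lemma}\label{zeros}
Let $s\in H^0(L)$ be non-zero. There are countably many submanifolds $S_j$ and $T_j$, of real codimension $2$ and $4$, such that each $x\in Z(s)$ satisfies one of the following:

(i) $x$ lies on some $T_j$;

(ii) the leading term of $s$ at $x$ is a power $\ell^k$ of a complex linear form, and $x$ lies on some $S_j$ with $T_xS_j=\ker\ell$.

\noindent In particular, $\Hs^{2n-1}(Z(s))=0$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many charts with frames of $L$. Let the $S_j$ be the regular parts of the zero sets of the partial derivatives $\partial^\alpha s$, viewed as maps to $\C$. Let the $T_j$ be the regular parts of the zero sets of the pairs $(\partial^\alpha s,\partial^\beta s)$.

Let $k=\ord_xs$. The derivatives of order $k-1$ vanish at $x$. Their differentials at $x$ are derivatives of the leading term, so they are complex linear, and they are not all zero. If two of them are independent, then (i) holds. Otherwise they are all multiples of one linear form, and (ii) holds.
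\end{proof}

We shall use the families of discs of Nijenhuis and Woolf \cite{NW} (see also \cite[Section 3]{Sk}). In a suitable rescaled chart centred at any given point, there is a smooth map $h(q,v,\zeta)$, defined for $q,v$ in the unit ball of $\C^n$ and $\zeta\in\overline\D$, with the following properties. It is $J$-holomorphic in $\zeta$. The disc $h(q,v,\cdot)$ has centre $q$ and derivative $v$ there. The map $h$ is as $C^1$-close as we wish to $q+\zeta v$.

For holomorphic functions, part (a) of the next lemma is due to Shiffman \cite{Sh}.

\begin{lemma}\label{extend}
Let $O\subset X$ be open, let $\Sigma$ be closed in $O$, and let $\sigma$ be a pseudoholomorphic section of a line bundle over $O\setminus\Sigma$. Then $\sigma$ extends to a pseudoholomorphic section over $O$ in each of the following cases:

(a) $\Hs^{2n-2}(\Sigma)=0$;

(b) $\sigma=s/s'$ and $\Sigma=Z(s')\cap O$, where $s\in H^0(L)$, $0\neq s'\in H^0(L')$, and $\ord_xs\ge\ord_xs'$ for all $x\in O$.
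\end{lemma}

\begin{proof}
In both cases $\Hs^{2n-1}(\Sigma)=0$. Take a family $h$ as above, around a point $p\in\Sigma$ and with image in $O$. The map $(v,\zeta)\mapsto h(0,v,\zeta)$, restricted to $|\zeta|=1$, is a submersion with 1-dimensional fibres. So the preimage of $\Sigma$ is $\Hs^{2n}$-null, and its projection to the $v$-ball has measure zero. Fix $v$ such that $h(0,v,\partial\D)$ misses $\Sigma$, and put $\gamma_q=h(q,v,\cdot)$. For $q$ near $0$, the circles $\gamma_q(\partial\D)$ stay in a compact subset of $O\setminus\Sigma$.

We claim that $\gamma_q^*\sigma$ extends holomorphically over $\D$ for almost every $q$. Note that $(q,\zeta)\mapsto\gamma_q(\zeta)$ is a submersion with 2-dimensional fibres. In case (a), the preimage of $\Sigma$ is $\Hs^{2n}$-null, so almost every disc misses $\Sigma$. In case (b), almost every disc is transverse to all the submanifolds $S_j$, $T_j$ attached to $s'$. Such a disc misses the $T_j$. Wherever it meets $\Sigma$, at a point $x$, it is transverse to $\ker\ell$. So $\gamma_q^*s'$ vanishes there to order exactly $\ord_xs'$, and $\gamma_q^*s$ vanishes to at least that order. The claim follows.

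For these $q$, the function $\log|\gamma_q^*\sigma|+C|\zeta|^2$ is subharmonic by \eqref{PL}, with $C$ independent of $q$. Therefore $|\sigma(q)|$ is bounded by a fixed multiple of the maximum of $|\sigma|$ on $\gamma_q(\partial\D)$. So $\sigma$ is bounded near $p$.

A locally bounded function which solves a first order linear equation outside a closed $\Hs^{2n-1}$-null set is a weak solution everywhere \cite[Theorem 4.1]{HP}. Thus $\db\sigma=0$ weakly on $O$, and $\sigma$ is smooth by elliptic regularity.
\end{proof}

\subsection{Birational invariance}

\begin{theorem}\label{birational}
Let $u:X\to Y$ be a pseudoholomorphic map of degree one between compact connected almost complex manifolds of the same dimension. Then $u^*:H^0(K_Y^m)\to H^0(K_X^m)$ is an isomorphism for every $m\ge1$.
\end{theorem}

\begin{proof}
Pull-back by $u$ preserves types and commutes with $d$, hence with $\db$. So the complex Jacobian of $u$ is a section $\delta\in H^0(K_X\otimes u^*K_Y^{-1})$. It is non-zero since the degree is non-zero. Where $\delta\ne0$, the map $u$ preserves the orientation, so each regular value has exactly one preimage. Thus $u$ is a diffeomorphism over $Y\setminus\Sigma$, where $\Sigma=u(Z(\delta))$.

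We show that $\Hs^{2n-2}(\Sigma)=0$. Apply Lemma \ref{zeros} to $\delta$. The sets $u(T_j)$ are $\Hs^{2n-2}$-null. By the area formula, so is the image of the set where $u|_{S_j}$ is not an immersion. It remains to exclude a point $x$ of type (ii) at which $du_x$ is injective on $\ker\ell$.

At such a point, $du_x$ has complex rank $n-1$. Take an embedded pseudoholomorphic disc $\D'\subset Y$ through $u(x)$, transverse to the image of $du_x$. Near $x$, the set $C=u^{-1}(\D')$ is a smooth $J$-holomorphic curve with $T_xC=\ker du_x$. This line is transverse to $\ker\ell$, so $x$ is an isolated zero of $\delta|_C$. Hence $u:C\to\D'$ is a non-constant holomorphic map, and $x$ is a critical point of it. So there are two distinct points of $C\setminus Z(\delta)$ with the same image. Then some regular value of $u$ has two preimages, a contradiction.

A section $s\in H^0(K_X^m)$ defines a section of $K_Y^m$ over $Y\setminus\Sigma$, which extends to $Y$ by Lemma \ref{extend} (a). The pull-back of the extension agrees with $s$ on a non-empty open set, hence everywhere. So $u^*$ is onto, and it is clearly injective.
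\end{proof}

\subsection{Finite generation}
For projective surfaces, the following goes back to Zariski \cite{Za}.

\begin{theorem}\label{fg}
If $\kappa(L)\le1$, then $R(L)$ is a finitely generated $\C$-algebra.
\end{theorem}

\begin{proof}
The case $\kappa=-\infty$ is trivial. If $\kappa=0$, then $\dim R_m\le1$ by Theorem \ref{main} (iii). The ring is then generated by finitely many sections, since every subsemigroup of $\mathbb Z_{\geq0}$ is finitely generated.

Let $\kappa=1$. Replacing $L$ by $L^e$, we may assume $e=1$. Then there is a quotient $t=s/s'$ of non-zero homogeneous elements with $\deg s=\deg s'+1$. By Theorem \ref{main} (iii), the quotients of degree zero form the function field $\C(W)$ of a smooth projective curve $W$. Each $\ord_p$ extends to a valuation on homogeneous quotients. By Lemma \ref{extend} (b), for $m\geq1$,
\begin{equation}\label{Rm}
R_m=\{\phi\, t^m\;|\;\phi\in\C(W),\ \ord_p\phi+m\ord_pt\ge0\mbox{ for all }p\in X\}.
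\end{equation}
If $\ord_p$ is trivial on $\C(W)$, the condition at $p$ is vacuous, because some $R_m$ is non-zero. Otherwise $\ord_p=e_p\ord_{w(p)}$ on $\C(W)$, for a point $w(p)\in W$ and an integer $e_p\ge1$.

By Corollary \ref{linear}, $|\ord_pt|$ is bounded independently of $p$. The $e_p$ are bounded too. Indeed, fix a non-constant $f=s_1/s_0\in\C(W)$. Either $1/f$ or some $f-c$ vanishes at $w(p)$. So $e_p$ is at most $\ord_ps_0$ or $\ord_p(s_1-cs_0)$, and Corollary \ref{linear} applies again. Therefore the numbers
\[ d_w=\inf\{\,e_p^{-1}\ord_pt\;|\;w(p)=w\,\},\qquad w\in W, \]
lie in a finite subset of $\mathbb Q\cup\{+\infty\}$. Condition \eqref{Rm} becomes $\ord_w\phi+md_w\ge0$ for all $w$.

Since some $R_m$ is non-zero, only finitely many $d_w$ are negative. Let $D'$ be any $\mathbb Q$-divisor on $W$ whose coefficients are at most the $d_w$. By Riemann--Roch, $\dim R_m\geq m\deg D'-O(1)$. As $\dim R_m=O(m)$, the degrees of such $D'$ are bounded above. It follows that all the $d_w$ are finite and that almost all of them vanish. Thus $D=\sum d_w\,w$ is a $\mathbb Q$-divisor, and
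\[ R(L)\cong\bigoplus_{m\geq0} H^0(W,\lfloor mD\rfloor). \]
Since $\kappa=1$, we have $\deg D>0$. So $D$ is ample and this ring is finitely generated.
\end{proof}

\section{Almost complex 4-manifolds of positive Kodaira dimension}

\begin{theorem}\label{four}
Let $(X,J)$ be a compact connected almost complex 4-manifold.

(i) If $\kappa(X,J)=2$, then $X$ is a complex surface of general type.

(ii) If $\kappa(X,J)=1$, then there is a non-constant pseudoholomorphic map $X\to\mathbb{CP}^1$ whose regular fibres are disjoint unions of tori.

(iii) The canonical ring of $(X,J)$ is finitely generated.
\end{theorem}

Part (i) follows from Theorem \ref{main} (i) and the Newlander--Nirenberg theorem. Part (iii) follows from Theorem \ref{fg}, from (i), and from the finite generation for surfaces of general type \cite[Chapter VII]{BHPV}. For integrable $J$, part (ii) belongs to the Enriques--Kodaira classification \cite[Chapter VI]{BHPV}. So it remains to prove the following.

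\begin{prop}\label{elliptic}
Suppose that $n=2$, that $J$ is not integrable, and that $s_0,s_1\in H^0(K^m)$ are linearly independent. Then $f=s_1/s_0$ extends to a pseudoholomorphic map $X\to\mathbb{CP}^1$ whose regular fibres are disjoint unions of tori.
\end{prop}

We use a theorem of Zhang \cite{Zh} (see also \cite[Section 2.2]{CZ2}): on a compact 4-manifold, the zero set of a non-zero pseudoholomorphic section of a line bundle is a finite union of irreducible $J$-holomorphic curves. Such a curve is the image of a compact connected Riemann surface under a pseudoholomorphic map which is an embedding off a finite set. Two distinct irreducible curves meet in finitely many points, and each local branch has the form $\gamma(t)=t^bv+O(|t|^{b+1})$, with $v\ne0$ and $b\geq1$ (see \cite{MS}).

\subsection{The level curves of $f$}
Put $Z=Z(s_0)$ and $X_0=X\setminus Z$. Let $Y$ be the finite set of points of $Z$ at which $Z\cup Z(s_1)$ is singular.

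At $x\in Z\setminus Y$, the number $\ord_xs_i$ is the winding number of $s_i$ around $Z$, as one sees on a small disc through $x$ in a generic direction. So it is locally constant along $Z\setminus Y$. By Lemma \ref{extend} (b), either $f$ or $1/f$ extends across $Z$ near $x$. We obtain a pseudoholomorphic map $f:X\setminus Y\to\mathbb{CP}^1$.

Let $\mathcal B\subset\mathbb{CP}^1$ consist of $\infty$, the critical values of $f$, and the finitely many values which $f$ takes identically on a component of $Z\setminus Y$. At a critical point $df=0$, so $\Hs^1(\mathcal B)=0$ by the Sard--Federer theorem \cite[3.4.3]{Fe}. At a critical point $x\in X_0$, the function $f-f(x)$ has finite order $k\ge2$ and a holomorphic leading term. So some derivative of $f$ of order $k-1$ has a regular zero at $x$. Hence the critical points in $X_0$ lie on countably many surfaces. Near the other points of $X_0$, the map $f$ is a projection. It follows that
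\begin{equation}\label{thin}
\Hs^3\big(Z\cup f^{-1}(\mathcal B)\big)=0 .
\end{equation}

For $c\notin\mathcal B$, let $M_c$ be the closure of $f^{-1}(c)$ in $X$. It is the union of the irreducible components of $Z(s_1-cs_0)$ which are not contained in $Z$. It is smooth off $Y$ and meets $Z$ in a finite set.

\subsection{The Nijenhuis tensor along a level curve}

\begin{lemma}\label{onefibre}
For some $c\notin\mathcal B$, some irreducible component of $M_c$ is disjoint from $Z$.
\end{lemma}

\begin{proof}
Locally on $X_0$, write $s_0=\Omega^m$, with $\Omega$ a pseudoholomorphic $(2,0)$-form. Then
\[ d\Omega=\nu\wedge\overline\Omega \]
for a $(1,0)$-form $\nu$. Differentiating $\alpha\wedge\Omega=0$ for a $(1,0)$-form $\alpha$, we get
\[ (d\alpha)^{0,2}\wedge\Omega=\alpha\wedge\nu\wedge\overline\Omega .\]
So $\nu$ vanishes exactly where $N_J$ does. Taking $\alpha=df$ gives $\nu=a\,df$ at the regular points of $f$, for a function $a$. Since $\nu\wedge\Omega=0$, the identity $d(d\Omega)=0$ becomes $da\wedge df\wedge\overline\Omega=0$. This says that $a$ is antiholomorphic along the level curves of $f$. Changing the root $\Omega$ multiplies $a$ by an $m$-th root of unity, so $a^m$ is well defined.

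Let $c\notin\mathcal B$, and let $F$ be an irreducible component of $M_c$ on which $N_J$ is not identically zero. Suppose that $F$ contains a point $y\in Z$, and let $\gamma(t)$ be a branch of $F$ with $\gamma(0)=y$. Near $y$, choose a smooth frame $\eta$ of $K$ and write $s_0=\sigma\eta^m$. Also write $(d\eta)^{1,2}=\nu_0\wedge\bar\eta$, where $\nu_0$ is a $(1,0)$-form which is smooth at $y$. Comparing with $\Omega=\sigma^{1/m}\eta$, we find
\begin{equation}\label{nu0}
\nu_0^{\otimes m}=a^m\,\frac{\bar\sigma}{\sigma}\,(df)^{\otimes m}.
\end{equation}

Below, a {\it unit} is a smooth non-vanishing function, or covector, along $\gamma$. We have $\sigma\circ\gamma=t^k\cdot{\rm unit}$, with $k\ge1$. The section $s_0^2\,df=s_0\nabla s_1-s_1\nabla s_0$ of $\Lambda^{1,0}\otimes K^{2m}$ is smooth and pseudoholomorphic on $X$. So $(df)\circ\gamma=t^l\cdot{\rm unit}$ for some $l\in\mathbb Z$. The function $a^m\circ\gamma$ is antiholomorphic for $t\ne0$. It is not identically zero, because $F\cap X_0$ is connected, and it has at most a pole, by \eqref{nu0}. So $a^m\circ\gamma=\bar t^{\,j}\cdot{\rm unit}$ for some $j\in\mathbb Z$.

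By \eqref{nu0}, a suitable component $\beta$ of $\nu_0\circ\gamma$ satisfies
\[ \beta^m=t^{\,ml-k}\;\bar t^{\,j+k}\cdot{\rm unit}. \]
But $\beta$ is smooth. The $m$-th power of its leading term is a polynomial in $t$ and $\bar t$, so $ml\ge k$. Hence
\begin{equation}\label{lpos}
l\ge1 .
\end{equation}

We now show that \eqref{lpos} is impossible for almost every $c$. The $r$-neighbourhood of $Z$ has volume $O(r^2)$. So $w_\epsilon={\rm dist}(\cdot,Z)^{\epsilon-2}$ is integrable for $0<\epsilon\le 1$. By the coarea formula, for almost every $c$,
\[ \int_{M_c\cap X_0}w_\epsilon\,|df|^{-2}\,dA<\infty\qquad\mbox{for }\epsilon=1,\tfrac12,\tfrac13,\dots \]
Along $\gamma$ we have ${\rm dist}(\gamma(t),Z)\le C|t|^b$, and $dA$ is comparable to $|t|^{2b-2}$ times the area form of the $t$-disc. So $|t|^{b\epsilon-2-2l}$ is integrable, which means $2l<b\epsilon$. Letting $\epsilon\to0$ gives $l\le0$.

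Thus, for almost every $c$, the components of $M_c$ which meet the set $\{N_J\ne0\}$ are disjoint from $Z$. This set is open and non-empty, so such components exist for a set of values $c$ of positive measure.
\end{proof}

\subsection{Proof of Proposition \ref{elliptic}}
Call a connected component of a level set of $f|_{X_0}$ {\it good} if it is compact and contains no critical point. Let $\mathcal U$ be the union of the good components. It is open, and it is non-empty by Lemma \ref{onefibre}. We claim that
\[ \partial\mathcal U\subset Z\cup f^{-1}(\mathcal B). \]

Suppose that $x\in\partial\mathcal U\cap X_0$ and $c=f(x)\notin\mathcal B$. The component $C$ of $f^{-1}(c)\cap X_0$ through $x$ is not compact, since $x\notin\mathcal U$. So its closure contains a point $y\in Z$. Take a small ball $G$ around $y$, with $x\notin\overline G$ and $\partial G\cap Y=\emptyset$, and trivialize $K$ over $\overline G$. The sphere $\partial G$ meets $M_c$ transversally, in one circle for each branch at $y$. On each of these circles, oriented as the boundary of its branch, $s_0$ has positive winding number. For $c'$ near $c$, the set $f^{-1}(c')\cap\partial G$ is a small perturbation of these circles, with the same winding numbers.

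There is a path in $C$ from $x$ into $G$. So a good component $F'$ passing close enough to $x$ enters $G$ as well. Then $F'\cap\overline G$ is a compact oriented surface, and its boundary is a non-empty union of circles with positive winding numbers. This is impossible, because $s_0$ has no zero on $F'$. The claim is proved.

By \eqref{thin}, the closed set $\partial\mathcal U$ does not disconnect $X$, so $\mathcal U=X\setminus\partial\mathcal U$. Therefore, for every $c\notin\mathcal B$, all the components of $f^{-1}(c)\cap X_0$ are compact. In other words, $M_c\cap Z=\emptyset$.

Fix such a $c$. Near a point of $Y$, the function $1/(f-c)$ is pseudoholomorphic off that point, and it extends by Lemma \ref{extend} (a). So $f$ extends to $X$. On $M_c$, the form $df$ trivializes the conormal bundle and $s_0$ trivializes $K^m$. Hence each component of $M_c$ has Euler number zero and is a torus. Every regular fibre is diffeomorphic to a nearby fibre of this kind. $\Box$

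\section{Local deformations and the canonical ring in higher dimensions}

In \cite{DLZ}, an almost complex structure is changed on a small open set so that one chosen anti-invariant form survives. We now do the same with a holomorphic volume form, along the fibres of a fibration.

\subsection{Realization of section rings}

\begin{theorem}\label{realize}
Let $B$ be a connected projective manifold of complex dimension $d\ge1$, let $D$ be an effective divisor on $B$, and let $r\ge2$. There are a projective manifold $(X,J_0)$ of complex dimension $d+r$ and a holomorphic map $\pi:X\to B$, with general fibre of general type, having the following property. Arbitrarily $C^\infty$-close to $J_0$, there are almost complex structures $J$ such that:

(i) $\pi$ is $J$-holomorphic, and $J=J_0$ along its fibres;

(ii) the canonical ring of $(X,J)$ is isomorphic to $\bigoplus_{m\ge0}H^0(B,mD)$, and $\Phi_m$ is the composition of $\pi$ with the map defined by $|mD|$.

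\noindent In particular, these $J$ can be taken to be tamed by a K\"ahler form of $J_0$.
\end{theorem}

\begin{proof}
We first construct $X$. Choose a very ample $A$ on $B$ such that $A'=K_B+A-D$ is globally generated. Let $X\subset B\times\mathbb{CP}^{r+1}$ be a general member of $|A\boxtimes\mathcal O(r+3)|$, and let $\pi$ be the projection. Then $X$ is smooth and connected. The general fibre is a smooth hypersurface of degree $r+3$, so it is of general type. By adjunction, $K_X$ is the restriction of $(K_B+A)\boxtimes\mathcal O(1)$. Take a general section $\tau$ of $A'\boxtimes\mathcal O(1)$ and a section $s_D$ defining $D$, and put
\[ \Omega=\tau\cdot\pi^*s_D\in H^0(X,K_X). \]

Among the forms of degree $r+3$ in $r+2$ variables, those which are reducible or zero have codimension at least 2. So, for $b$ outside a subset of codimension at least 2 in $B$, the fibre over $b$ is a reduced irreducible hypersurface, and $\tau$ restricts to a non-zero linear form. Such a fibre contains a point where $\pi$ is a submersion and $\tau\ne0$. Consequently, for a rational function $\phi$ on $B$,
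\begin{equation}\label{descent}
(\pi^*\phi)\,\Omega^m\mbox{ is holomorphic}\iff\phi\,s_D^m\mbox{ is holomorphic}.
\end{equation}

Next we deform $J_0$. Near a general point of $X$, take a polydisc $O$ with holomorphic coordinates $(z,x)\in\C^d\times\C^r$, where $z$ is pulled back from $B$ and
\[ \Omega=dz_1\wedge\dots\wedge dz_d\wedge dx_1\wedge\dots\wedge dx_r .\]
For $a=1,\dots,r$, choose an index $b(a)\ne a$ and a cut-off function $\chi_a$ equal to 1 on a non-empty open set $O_a$. We take the supports compact in $O$ and pairwise disjoint. Put $H_a=\chi_a\,x_{b(a)}$, and for small $\epsilon>0$ define
\[ V=\sum_aV_a\frac{\partial}{\partial x_a}
=\epsilon\sum_a\Big(\frac{\partial H_a}{\partial x_{b(a)}}\frac{\partial}{\partial x_a}-\frac{\partial H_a}{\partial x_a}\frac{\partial}{\partial x_{b(a)}}\Big). \]
This field has compact support in $O$, equals $\epsilon\,\partial/\partial x_a$ on $O_a$, and satisfies $\sum_a\partial V_a/\partial x_a=0$. Let $J=J_0$ outside $O$. On $O$, let $J$ be the structure whose $(1,0)$-forms are spanned by
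\[ dz_1,\dots,dz_d\quad\mbox{and}\quad\theta_a=dx_a+V_a\,d\bar z_1,\ \ a=1,\dots,r. \]
Then (i) holds, and $J\to J_0$ as $\epsilon\to0$.

The form $\Omega_J=dz_1\wedge\dots\wedge dz_d\wedge\theta_1\wedge\dots\wedge\theta_r$ equals $\Omega$ off the support of $V$, so it extends to $X$. Since $d\theta_a=dV_a\wedge d\bar z_1$, we have
\[ \db_J\Omega_J=-\Big(\sum_a\frac{\partial V_a}{\partial x_a}\Big)\,d\bar z_1\wedge\Omega_J=0 .\]
Hence a section $h\,\Omega_J^m$ over $O$ is $J$-holomorphic if and only if
\[ \frac{\partial h}{\partial\bar x_a}=0\ \ \mbox{for all }a,\qquad
\frac{\partial h}{\partial\bar z_i}=0\ \ \mbox{for }i\ge2,\qquad
\frac{\partial h}{\partial\bar z_1}=Vh .\]
For a solution $h$, the function $\partial h/\partial\bar z_1$ is holomorphic in $x$ and vanishes off the support of $V$. By unique continuation it is zero. So $h$ is $J_0$-holomorphic and $Vh=0$. Then $\partial h/\partial x_a=0$ on $O_a$, and so on all of $O$. Thus $h$ is a holomorphic function of $z$ alone. Conversely, every such function is a solution.

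It follows that the $J$-holomorphic $m$-canonical sections on $X$ correspond to the $J_0$-holomorphic sections $h\,\Omega^m$ for which the rational function $h$ depends only on $z$ over $O$. Such an $h$ is algebraic over $\C(B)$. As the general fibre of $\pi$ is irreducible, $h=\pi^*\phi$ for some $\phi\in\C(B)$. Now (ii) follows from \eqref{descent}.
\end{proof}

\subsection{Applications of Theorem \ref{realize}}

\begin{cor}\label{examples}
There are compact almost complex manifolds, tamed by symplectic forms, of each of the following kinds:

(i) of real dimension $6$ and Kodaira dimension $1$, with general fibre of the pluricanonical maps a smooth quintic surface;

(ii) of any even real dimension at least $8$, with canonical ring not finitely generated;

(iii) of real dimension $10$, with the limit in Theorem \ref{main} (ii) irrational for $L=K$.
\end{cor}

\begin{proof}
For (i), take $B=\mathbb{CP}^1$, $D$ a point and $r=2$. For (ii), take Zariski's effective divisor on a blow-up of $\mathbb{CP}^2$ whose section ring is not finitely generated (\cite{Za}, \cite[Section 2.3.A]{La}), and any $r\geq2$. For (iii), take $r=2$ and an effective multiple of Cutkosky's divisor of irrational volume on a projective threefold \cite[Section 2.3.B]{La}.
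\end{proof}

\begin{remark}{\rm
On a complex manifold, the general fibre of the Iitaka fibration has Kodaira dimension zero \cite{Ue}. By Theorem \ref{four} and Corollary \ref{examples} (i), this persists for almost complex structures in dimension 4 and fails in dimension 6. The canonical ring of a compact K\"ahler manifold is finitely generated, by \cite{BCHM} and \cite{Fu}. Wilson \cite{Wi} gave a non-K\"ahler complex manifold for which it is not. The examples in (ii) are arbitrarily small deformations of projective manifolds.}
\end{remark}

In real dimension 6, Theorem \ref{fg} gives finite generation when $\kappa(X,J)\le1$. When $\kappa(X,J)=3$, the manifold is complex and Moishezon, and \cite{BCHM} applies. We do not know the answers to the following.

\begin{question}
Is the canonical ring of a compact almost complex 6-manifold of Kodaira dimension 2 finitely generated? Can the structures in Corollary \ref{examples} be chosen to be compatible with a symplectic form?
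\end{question}

\end{document}
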